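\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MS}{M_{\rm MS}}
\begin{document}

\title{An Exact Scalar--Tensor Realization of Generalized Horizon Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary smooth, increasing entropy--area relation $S(A)$, we construct an explicit four-dimensional scalar--tensor action that realizes it exactly, up to any prescribed horizon area. The scalar defines a preferred time foliation and drops out of the spherically symmetric field equations. For any spherical source, these equations have a Misner--Sharp mass obeying the unified first law, Wald entropy $S(A)$, and effective coupling $1/(4S')$. One action therefore governs both black holes and entropic cosmology with any spatial curvature, with no quasi-static approximation and no normalization mismatch. The spherical equations are those of quasi-topological gravity. Unlike the known four-dimensional metric actions for them, our Lagrangian is smooth around cosmological backgrounds, and it is polynomial in the curvatures of the foliation whenever $S'$ is polynomial in $1/A$. A constrained version retains the black holes and cosmologies and has exactly two gravitational degrees of freedom near any expanding Friedmann universe. Its gravitational waves propagate with $c_T^2=1-2(\dot H/H^2)AS''/S'$, and we prove that every smooth realization algebraic in the curvatures of the foliation has this speed at long wavelengths.
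\end{abstract}

\maketitle

\section{Introduction}

The area law $S=A/4G$~\cite{BH} ties horizon thermodynamics to Einstein's theory. Combined with the Clausius relation, it returns the Einstein equations~\cite{Jacobson} and the Friedmann equations~\cite{CaiKim}. Many replacements have been proposed, including logarithmic and entanglement corrections~\cite{logcorr} and the Tsallis--Cirto and Barrow power laws~\cite{power}. For each of them one would like to know the theory that takes the place of general relativity. We set $\hbar=c=k_B=1$ throughout.

Gohar~\cite{Gohar} proposed an answer in scalar--tensor gravity. He matched a generalized mass-to-horizon relation (MHR) to the Misner--Sharp mass, which makes the scalar a function of the horizon radius. The potential then follows from a quasi-static approximation without matter, in a spatially flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe. The Wald entropy agrees with the input entropy in its scaling but not in its normalization, and a covariant completion is left open.

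Other constructions are exact on particular backgrounds. Reconstructions in $f(R)$ gravity~\cite{DL,Mondal,Anand} match the Wald entropy along a chosen curve of constant-curvature geometries. The result depends on the curve, and on the de Sitter branch every Barrow deformation is unstable~\cite{Anand}. The flat entropic Friedmann equations can be obtained from $F(T)$ or $F(Q)$ gravity~\cite{NO}. Horndeski theories built from regularized Lovelock terms give general flat cosmologies and planar black holes, but spherical horizons were not obtained~\cite{Fernandes}. Jacobson's argument gives a coupling $G_{\rm eff}=1/(4S')$~\cite{Lu}, without closing covariantly when that coupling varies~\cite{Ong}.

The closest results come from quasi-topological gravity. Its spherical sector is a two-dimensional Horndeski theory with one free function and a Birkhoff theorem~\cite{KMT,CR,BCHM}. Its cosmology and apparent-horizon thermodynamics have also been studied~\cite{BM,UFL}. In four dimensions, however, the metric actions must be non-polynomial~\cite{BCHM,BCR,Borissova}, and they are built from ratios of curvature invariants. In Ref.~\cite{BCHM}, for example, the denominator vanishes on every FLRW metric. The action is defined there by a limit taken within spherical symmetry, and general perturbations must be restricted so that the ratios stay finite.

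Three questions therefore remain. Which quasilocal mass does a given entropy require? Does it follow from a \emph{regular} four-dimensional action, the same for black holes and cosmology? And what propagates in such a theory? We answer all three. The main new ingredient is the Lagrangian~\eqref{eq:L}, an average over the two-planes tangent to the level sets of a scalar field. The use of a scalar as a preferred time is standard~\cite{khronon}, and mimetic clocks have been used to generate regular black holes~\cite{Giesel}. Our construction can be viewed as extending the four-dimensional Gauss--Bonnet theory of Aoki, Gorji and Mukohyama~\cite{AGM}, which corresponds to a logarithmic correction, to an arbitrary entropy.

Section~\ref{sec:mhr} determines the quasilocal mass and shows why the ansatz of Ref.~\cite{Gohar} cannot be made exact. Section~\ref{sec:geom} gives the action and proves the main theorem, and Sec.~\ref{sec:thermo} derives the Clausius relations from it. Degrees of freedom and perturbations are treated in Sec.~\ref{sec:pert}, and examples and observational estimates in Sec.~\ref{sec:app}. We conclude in Sec.~\ref{sec:summary}.

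\section{From the mass-to-horizon relation to a quasilocal mass}
\label{sec:mhr}

An MHR is a function $M(L)$ of the horizon radius. It is related to the entropy by $dM=T_h\,dS$, with $T_h=1/(2\pi L)$ and $A=4\pi L^2$. The family used in Ref.~\cite{Gohar} is
\begin{equation}
M=\frac{\gamma_0\ell_{\rm Pl}}{G}\left(x\mp\beta x^{3-\alpha}\right)^m,\qquad x=L/\ell_{\rm Pl}.
\label{eq:MHR}
\end{equation}
We allow any $S$ that is smooth with $S'>0$ for $A_{\min}<A\le A_{\max}$, where $A_{\min}\ge0$. Define its \emph{characteristic function} $h$ by
\begin{equation}
h'(4\pi/A)=4G\,S'(A)=G\,\frac{dM}{dL}.
\label{eq:h}
\end{equation}
The additive constant in $h$ is a cosmological constant: general relativity has $h(\psi)=\psi-\Lambda/3$.

We extend $h$ smoothly to all $\psi<\psi_+\equiv4\pi/A_{\min}\le\infty$, and consider solutions along which $h'>0$. If $S'$ is a smooth function of $1/A$ at $1/A=0$, we may take $A_{\max}=\infty$. Otherwise, as for a fractional power law, $A_{\max}$ is finite but as large as we wish.

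\subsection{The mass selected by the entropy}

Write a spherical metric as
\begin{equation}
ds^2=q_{ab}\,dx^adx^b+r^2d\Omega^2,\qquad X=\nabla_ar\nabla^ar,\qquad \psi=\frac{1-X}{r^2},
\end{equation}
where $\nabla_a$ and $\Box$ refer to the two-metric $q$. An apparent horizon has $X=0$, so $\psi=4\pi/A$ there. A Misner--Sharp mass~\cite{MS} is a quantity obeying Hayward's unified first law~\cite{Hayward},
\begin{equation}
\nabla_a\MS=4\pi r^2\left(T_{ab}-q_{ab}T^c{}_c\right)\nabla^br .
\label{eq:ufl}
\end{equation}
On an FLRW apparent horizon, the Cai--Kim form of the Clausius relation is
\begin{equation}
4\pi L^3H(\rho+p)\,dt=T_h\,dS .
\label{eq:CK}
\end{equation}

\medskip\noindent\textbf{Proposition 1.} \emph{Suppose a theory has a mass function $\MS(r,X)$ obeying Eq.~\eqref{eq:ufl}. Suppose also that every expanding flat FLRW metric, with horizon area in the given range, is a solution for some homogeneous fluid and satisfies Eq.~\eqref{eq:CK}. Then, for $4\pi/\psi$ in that range and up to a constant,}
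\begin{equation}
\MS=\frac{r^3h(\psi)}{2G}.
\label{eq:MS}
\end{equation}

\noindent\emph{Proof.} On flat FLRW, $\psi=H^2$. The spatial component of Eq.~\eqref{eq:ufl} integrates to
\[
\MS(r,1-H^2r^2)=\tfrac{4\pi}{3}r^3\rho(t)+C(t).
\]
Hence $\rho$ and $C$ are functions of $H^2$ alone; write $\rho=3\tilde h(H^2)/8\pi G$. The time component gives $\dot C=0$ and $\dot\rho=-3H(\rho+p)$, so that $\rho+p=-\tilde h'\dot H/4\pi G$. With $L=1/H$, the left side of Eq.~\eqref{eq:CK} is $\tilde h'\,dL/G$ and the right side is $4S'\,dL$. Thus $\tilde h'=h'$. \hfill$\square$

\medskip
That homogeneous sources single out masses of the form $r^3h(\psi)$ has also been observed within quasi-topological gravity~\cite{BN}.

\subsection{The scalar cannot track the horizon radius}

Reference~\cite{Gohar} uses the Lagrangian $[F(\phi)f(R)+\omega(\phi)(\nabla\phi)^2-2V(\phi)]/16\pi G$ and a profile $\phi=\phi(L)$. We take matter to be minimally coupled.

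\medskip\noindent\textbf{Proposition 2.} \emph{Suppose a fixed profile $\phi(L)$ solves the scalar equation on every expanding flat FLRW metric, and that the Wald entropy $Ff'A/4G$ equals $S(A)$. Then $S\propto A$.}

\medskip\noindent\emph{Proof.} At a given instant $H$, $\dot H$ and $\ddot H$ are independent. Since $R=6\dot H+12H^2$ while $Ff'$ depends only on $H$, $f'$ is constant. Redefining $F$ and $V$, we may take $f=R$. The scalar equation is then
\[
F_\phi R+2\omega(\ddot\phi+3H\dot\phi)+\omega_\phi\dot\phi^2-2V_\phi=0 .
\]
On any interval where $d\phi/dH\ne0$, the coefficient of $\ddot H$ gives $\omega=0$. The coefficient of $\dot H$ then gives $F_\phi=0$. So $dF/dH=0$ everywhere. \hfill$\square$

\medskip
An exact realization must therefore use the scalar in a different way.

\section{Exact realization in scalar--tensor gravity}
\label{sec:geom}

\subsection{The action}

Let $\phi$ have a timelike gradient. Its level sets have unit normal $n_\mu=-\partial_\mu\phi/\sqrt{-(\partial\phi)^2}$, metric $\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$, extrinsic curvature $K_{\mu\nu}=\gamma_\mu{}^\rho\nabla_\rho n_\nu$, and Ricci tensor $\cR_{\mu\nu}$. By the Gauss equation, $\cR_{\mu\nu}$ is a local covariant expression in $g$ and $\phi$. Introduce the pair of spatial tensors
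\begin{equation}
Z^1_{\mu\nu}=K_{\mu\nu},\qquad Z^2_{\mu\nu}=P_{\mu\nu}\equiv2\cR_{\mu\nu}-\tfrac12\cR\,\gamma_{\mu\nu},
\end{equation}
and let a hat denote the trace-free part. For a unit spatial vector $u$ and $I,J\in\{1,2\}$, put
\begin{align}
z_u^I&=\tfrac12\left[\tr Z^I-Z^I(u,u)\right],\\
Q_u^{IJ}&=\hat Z^I(u,u)\,\hat Z^J(u,u)+2\,(\hat Z^Iu)\cdot(\hat Z^Ju)-\tfrac12\tr(\hat Z^I\hat Z^J).
\end{align}
The two components of $z_u=(\xi_u,\sigma_u)$ are the mean expansion rate and the intrinsic sectional curvature of the plane orthogonal to $u$.

The entropy enters through one function of two variables,
\begin{equation}
U(\xi,\sigma)=h(\sigma+\xi^2)-2\xi\int_0^\xi h'(\sigma+y^2)\,dy .
\label{eq:U}
\end{equation}
Subscripts on $U$ denote partial derivatives. Since $U_\xi=-2\int_0^\xi h'(\sigma+y^2)\,dy$, we have
\begin{equation}
U-\xi U_\xi=h,\qquad U_\sigma-\xi U_{\xi\sigma}=h',\qquad U_{\xi\xi}=-2h',
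\label{eq:Uid}
\end{equation}
with $h$ and $h'$ evaluated at $\sigma+\xi^2$. The action is
\begin{equation}
\boxed{\;I=\frac1{8\pi G}\int d^4x\sqrt{-g}\,\cL+I_{\rm m},\qquad
\cL=\int_{S^2}\frac{d^2u}{4\pi}\Big[3U(z_u)-U_{IJ}(z_u)\,Q_u^{IJ}\Big],\;}
\label{eq:L}
\end{equation}
with matter minimally coupled to $g$.

The Lagrangian is a smooth function of $(K,P)$ on the open set $\mathcal D$ where $\sigma_u+\xi_u^2<\psi_+$ for all $u$. If $\psi_+=\infty$, this is the set of all pairs. If $h$ is a polynomial, so is $\cL$. In the gauge $\phi=t$ the action contains only first time derivatives, so the field equations are of second order in time.

Call a pair \emph{coaxial} if $Z^I=z^I\gamma+d^I\,e\otimes e$ for a single unit vector $e$. The average in Eq.~\eqref{eq:L} is designed to be linear in $d$ on such pairs.

\medskip\noindent\textbf{Lemma.} \emph{On a coaxial pair,}
\begin{equation}
\cL=3U(z)+d^IU_I(z).
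\label{eq:coax}
\end{equation}
\emph{For a general pair, with $\bar z^I=\frac13\tr Z^I$,}
\begin{equation}
\cL=3U(\bar z)-\tfrac14U_{IJ}(\bar z)\tr(\hat Z^I\hat Z^J)+O(\hat Z^3).
\label{eq:quad}
\end{equation}

\noindent\emph{Proof.} Let $c=|u\cdot e|$, which is uniformly distributed on $[0,1]$. Then $z_u=z+yd$ with $y=(1-c^2)/2$, and
\[
Q_u^{IJ}=\Big[(c^2-\tfrac13)^2+2(\tfrac13c^2+\tfrac19)-\tfrac13\Big]d^Id^J=c^4d^Id^J .
\]
Put $\Phi(y)=U(z+yd)$. Because $dy/dc=-c$, the integrand is a total derivative:
\[
3\Phi-c^4\Phi''=\frac{d}{dc}\left(3c\,\Phi+c^3\Phi'\right).
\]
Its integral over $[0,1]$ is $3\Phi(0)+\Phi'(0)$, which is Eq.~\eqref{eq:coax}.

For a general pair, $z_u=\bar z-\frac12\hat Z(u,u)$. The averages of $\hat Z^I(u,u)$, of $\hat Z^I(u,u)\hat Z^J(u,u)$ and of $(\hat Z^Iu)\cdot(\hat Z^Ju)$ are $0$, $\frac2{15}\tr(\hat Z^I\hat Z^J)$ and $\frac13\tr(\hat Z^I\hat Z^J)$. The quadratic coefficient is therefore $\frac38\cdot\frac2{15}-(\frac2{15}+\frac23-\frac12)=-\frac14$. \hfill$\square$

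\medskip
For $h=\psi$ we have $U=\sigma-\xi^2$, and Eq.~\eqref{eq:quad} has no remainder. Using $\tr P=\cR/2$, it gives $\cL=\frac12(\cR+K_{\mu\nu}K^{\mu\nu}-K^2)$. The area law thus returns the Einstein--Hilbert action up to a boundary term.

\subsection{Spherical field equations}

Write the metric equations as $\cE_{\mu\nu}=8\pi G\,T_{\mu\nu}$. Define $\Omega(r,X)=r^3h(\psi)$, so that
\[
\Omega_r=r^2(3h-2\psi h'),\qquad \Omega_X=-rh' .
\]

\noindent\textbf{Theorem 1.} \emph{On every spherically symmetric configuration $(g,\phi)$ with values in $\mathcal D$, the scalar equation holds identically and $\cE_{\mu\nu}$ is independent of $\phi$. Its components are}
\begin{align}
\cE_{ab}&=h'(\psi)\,G_{ab}-3\left[h(\psi)-\psi h'(\psi)\right]q_{ab},\label{eq:Eab}\\
2r\,\cE^\theta{}_\theta&=\Omega_XR_q-\Omega_{rr}-2\Omega_{rX}\Box r-4\Omega_{XX}\det(\nabla^a\nabla_br),\label{eq:Eth}
\end{align}
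\emph{where $G_{ab}$ are components of the four-dimensional Einstein tensor and $R_q$ is the scalar curvature of $q$.}

\medskip\noindent\emph{Proof.} The Euler--Lagrange expressions of a spherical configuration are themselves spherically symmetric, so spherical variations determine them. Choose $t=\phi$ and
\[
ds^2=-N^2dt^2+B^2(dx+N^xdt)^2+r^2d\Omega^2,
\]
with $N^x=0$ before the variation. In this proof a dot means $N^{-1}\partial_t$, and $D=B^{-1}\partial_x$. Define
\[
v=Dr,\quad \nu=\frac{DN}N,\quad \xi=\frac{\dot r}r,\quad w=\frac{\dot B}B,\quad
\sigma=\frac{1-v^2}{r^2},\quad s=-\frac{2Dv}r-2\sigma .
\]
These satisfy $\psi=\sigma+\xi^2$ and
\begin{equation}
D\sigma=\frac{vs}r,\qquad \dot v=\nu r\xi+v\xi+rD\xi-wv,\qquad \dot\sigma=-2\xi\sigma-\frac{2v\dot v}{r^2}.
\label{eq:kin}
\end{equation}
The sectional curvatures of a slice are $\sigma$ (tangential) and $-Dv/r$ (radial). In an orthonormal frame with radial vector $e$, we therefore have $K={\rm diag}(w,\xi,\xi)$ and $P={\rm diag}(\sigma+s,\sigma,\sigma)$. This pair is coaxial, and by the Lemma the gravitational action is
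\begin{equation}
I_{\rm g}=\frac1{2G}\int dt\,dx\,NBr^2\cL,\qquad \cL=3U+(w-\xi)U_\xi+sU_\sigma .
\label{eq:red}
\end{equation}
Its variation with respect to the two-metric is
\[
2G\,\delta I_{\rm g}=\int dt\,dx\,r^2\left(B\,\cE_{nn}\,\delta N+B^2\cE_{ne}\,\delta N^x-N\cE_{ee}\,\delta B\right).
\]

\emph{Lapse.} Both $w$ and $\xi$ scale as $1/N$. Using Eq.~\eqref{eq:Uid},
\begin{equation}
\cE_{nn}=\cL-w\cL_w-\xi\cL_\xi=3h+h'\left[2\xi(w-\xi)+s\right].
\label{eq:Enn}
\end{equation}

\emph{Shift.} Here $\delta w=-\partial_x(B\,\delta N^x)/(NB)$ and $\delta\xi=-\delta N^x\partial_xr/(Nr)$, which gives $r^2\cE_{ne}=D(r^2\cL_w)-rv\cL_\xi$. The two terms are
\begin{align*}
D(r^2\cL_w)&=2rvU_\xi+r^2U_{\xi\xi}D\xi+rvs\,U_{\xi\sigma},\\
rv\cL_\xi&=2rvU_\xi+rv(w-\xi)U_{\xi\xi}+rvs\,U_{\xi\sigma}.
\end{align*}
Hence
\begin{equation}
\cE_{ne}=-2h'\left[D\xi-(w-\xi)\,v/r\right].
\label{eq:Ene}
\end{equation}

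\emph{Radial metric.} Split the integrand into three terms,
\[
NBr^2\cL=r^2U_\xi\,\partial_tB+NBr^2(3U-\xi U_\xi-2\sigma U_\sigma)-2NrU_\sigma\,\partial_xv .
\]
For $\delta B=\eta B$ we have $\delta v=-\eta v$ and $\delta\sigma=2\eta v^2/r^2$. After integrating by parts and using Eq.~\eqref{eq:kin}, the three terms contribute $NB\eta$ times
\begin{align*}
C_1&=-2r^2\xi U_\xi-r^2U_{\xi\xi}\dot\xi+2U_{\xi\sigma}\left(r^2\xi\sigma+\nu rv\xi+v^2\xi+rvD\xi\right),\\
C_2&=r^2(3U-\xi U_\xi-2\sigma U_\sigma)+2v^2\left(U_\sigma-\xi U_{\xi\sigma}-2\sigma U_{\sigma\sigma}\right),\\
C_3&=-2(\nu rv+v^2)U_\sigma-2rvU_{\xi\sigma}D\xi+4\sigma v^2U_{\sigma\sigma}.
\end{align*}
Their sum is
\[
3r^2(U-\xi U_\xi)-r^2U_{\xi\xi}\dot\xi-2(r^2\sigma+\nu rv)(U_\sigma-\xi U_{\xi\sigma}),
\]
which contains only the combinations in Eq.~\eqref{eq:Uid}. Therefore
\begin{equation}
\cE_{ee}=-3h-2h'\left(\dot\xi-\sigma-\nu v/r\right).
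\label{eq:Eee}
\end{equation}
For $h=\psi$ the action is Einstein's, so Eqs.~\eqref{eq:Enn}--\eqref{eq:Eee} are then the components of $G_{ab}$. Comparing with the case of general $h$ gives Eq.~\eqref{eq:Eab}.

\emph{Angular and scalar equations.} Since $G_{ab}=-\frac2r(\nabla_a\nabla_br-q_{ab}\Box r)-\psi q_{ab}$, Eq.~\eqref{eq:Eab} can be written as
\begin{equation}
r^2\cE_{ab}=2\Omega_X\left(\nabla_a\nabla_br-q_{ab}\Box r\right)-\Omega_r\,q_{ab}.
\label{eq:EOm}
\end{equation}
In two dimensions,
\begin{align*}
\nabla^a(\nabla_a\nabla_br-q_{ab}\Box r)&=\tfrac12R_q\nabla_br,\\
\nabla^aX\,(\nabla_a\nabla_br-q_{ab}\Box r)&=-2\det(\nabla^c\nabla_dr)\,\nabla_br,
\end{align*}
the second by the Cayley--Hamilton theorem. It follows that $\nabla^a(r^2\cE_{ab})=\Theta\,\nabla_br$, where $\Theta$ is the right side of Eq.~\eqref{eq:Eth}.

Diffeomorphism invariance gives $\nabla^\mu\cE_{\mu\nu}=\cE_\phi\nabla_\nu\phi$, where $\cE_\phi$ is the suitably normalized scalar Euler--Lagrange expression. In spherical symmetry this reads
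\[
\left(\Theta-2r\,\cE^\theta{}_\theta\right)\nabla_br=r^2\cE_\phi\nabla_b\phi .
\]
Where $v\neq0$ the two gradients are linearly independent, so both coefficients vanish. The coefficients are continuous functions of the fields and finitely many of their derivatives, and $v\ne0$ is a dense condition on these data. They therefore vanish identically. \hfill$\square$

\medskip
Equations~\eqref{eq:Eab} and~\eqref{eq:Eth} are the spherical equations of quasi-topological gravity with characteristic function $h$~\cite{BCHM}. The new content of Theorem~1 is that they follow from the regular action~\eqref{eq:L}. The consequences drawn next and in Sec.~\ref{sec:thermo} parallel those in Refs.~\cite{KMT,CR,BCHM,BM,UFL}. We derive them to verify that every normalization agrees with Eq.~\eqref{eq:h}.

\subsection{Misner--Sharp mass and Wald entropy}

From Eq.~\eqref{eq:EOm},
\[
r^2\left(\cE_{ab}-q_{ab}\cE^c{}_c\right)\nabla^br=\Omega_X\nabla_aX+\Omega_r\nabla_ar=\nabla_a\Omega .
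\]
This is the unified first law~\eqref{eq:ufl} for arbitrary matter, with the mass $\MS=\Omega/2G$ required by Proposition~1.

In vacuum $\MS$ is constant. The trace-free part of Eq.~\eqref{eq:EOm} gives $\nabla_a\nabla_br\propto q_{ab}$, so $\epsilon^{ab}\nabla_br$ is a Killing vector. Where $dr\ne0$ the metric is therefore locally
\begin{equation}
ds^2=-f\,d\tau^2+2\,d\tau\,dr+r^2d\Omega^2,\qquad h\!\left(\frac{1-f}{r^2}\right)=\frac{2G\MS}{r^3}.
\label{eq:BH}
\end{equation}
The mass is an integration constant and does not appear in the action.

A spacelike foliation invariant under the horizon Killing flow cannot extend to the bifurcation sphere. Wald's formula~\cite{Wald} thus cannot be applied to Eq.~\eqref{eq:L} as it stands. We apply it in the spherical sector, where $\phi$ can be removed. Consider
\begin{equation}
I_2=\frac1{2G}\int d^2x\sqrt{-q}\,\big[g_2(r,X)-g_3(r,X)\Box r+g_4(r)R_q\big].
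\label{eq:I2}
\end{equation}
Its metric variation is~\cite{CR,Borissova}
\[
\frac{2G}{\sqrt{-q}}\frac{\delta I_2}{\delta q^{ab}}=\mathsf b\,(\nabla_a\nabla_br-q_{ab}\Box r)-\tfrac12\mathsf a\,q_{ab}+(\partial_X\mathsf a-\partial_r\mathsf b)\nabla_ar\nabla_br,
\]
where $\mathsf a=g_2+X\partial_r(g_3-2\partial_rg_4)$ and $\mathsf b=X\partial_Xg_3-\partial_rg_4$. For $4\pi r^2$ in the given range of areas, choose
\begin{equation}
g_4=\frac{G}{2\pi}S(4\pi r^2),\qquad
g_3=\int_0^X\frac{\Omega_X(r,Y)-\Omega_X(r,0)}{Y}\,dY,\qquad
g_2=\Omega_r-X\partial_r(g_3-2\partial_rg_4).
\end{equation}
By Eq.~\eqref{eq:h}, $\partial_rg_4=-\Omega_X(r,0)$. Hence $\mathsf a=\Omega_r$ and $\mathsf b=\Omega_X$, which reproduces Eq.~\eqref{eq:EOm}. The Bianchi identity then reproduces Eq.~\eqref{eq:Eth}. The Lagrangians in Eqs.~\eqref{eq:red} and~\eqref{eq:I2} have the same Euler--Lagrange expressions, so locally they differ by a total derivative.

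The functions $g_2$ and $g_3$ are smooth at $X=0$. Their contributions to the Noether charge are proportional to the Killing vector and vanish at the bifurcation surface. The entropy is then $4\pi$ times the coefficient of $R_q$:
\begin{equation}
S_{\rm W}=4\pi\,\frac{g_4(L)}{2G}=S(A).
\end{equation}
As usual, this holds up to the constant supplied by the Euler density. The factor $(m+1)/m$ found in Ref.~\cite{Gohar} is absent, and no expansion in $\beta$ has been made.

\section{Thermodynamic content: the Clausius relation}
\label{sec:thermo}

Dividing Eq.~\eqref{eq:Eab} by $h'$ gives
\begin{equation}
G_{ab}+\Lambda_{\rm eff}\,q_{ab}=8\pi G_{\rm eff}T_{ab},\qquad
G_{\rm eff}=\frac1{4S'(4\pi/\psi)},\qquad \Lambda_{\rm eff}=3\Big(\psi-\frac h{h'}\Big).
\end{equation}
This is the coupling suggested by Jacobson's argument~\cite{Lu,Gohar}. Its argument $4\pi/\psi$ is now a local quantity, equal to the area on every apparent horizon. With a constant $\Lambda$, the Bianchi identity would impose $T_{\mu\nu}\nabla^\mu G_{\rm eff}=0$~\cite{Ong}. Here the running of $\Lambda_{\rm eff}$ and the angular equation~\eqref{eq:Eth} make the system consistent for any conserved spherical source.

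Consider any apparent horizon, stationary or not. Let $\kappa=\frac12\Box r$ be its surface gravity, $W=-\frac12T^c{}_c$ the work density, and $V=4\pi L^3/3$. Along $X=0$ we have $d\MS=\Omega_r\,dL/2G$. The trace of Eq.~\eqref{eq:EOm} gives $W\,dV=(\Omega_r+2\kappa\Omega_X)\,dL/2G$. Subtracting,
\begin{equation}
d\MS-W\,dV=\frac{\kappa Lh'}{G}\,dL=\frac{\kappa}{2\pi}\,dS .
\label{eq:first}
\end{equation}
No entropy-production term is needed.

For FLRW with spatial curvature $k$, set $w=\xi=H$, $\sigma=k/a^2$ and $s=\nu=0$ in Eqs.~\eqref{eq:Enn} and~\eqref{eq:Eee}:
\begin{equation}
h\Big(H^2+\frac k{a^2}\Big)=\frac{8\pi G}3\rho,\qquad
\Big(\dot H-\frac k{a^2}\Big)h'=-4\pi G(\rho+p).
\label{eq:Fried}
\end{equation}
The horizon radius $L=(H^2+k/a^2)^{-1/2}$ obeys $\dot L=-HL^3(\dot H-k/a^2)$. Therefore
\begin{equation}
4\pi L^3H(\rho+p)\,dt=\frac{h'}G\,dL=T_h\,dS=dM .
\end{equation}
The Cai--Kim relation holds exactly in every epoch, with the unmodified temperature.

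This also identifies the MHR mass. It is the energy that has crossed the cosmological horizon, while $\MS$ is the energy enclosed. For the power law ($\beta=0$, $m<3$, no constant term in $h$) one finds $\MS=\frac{m}{3-m}M$ on the horizon.

\section{Degrees of freedom and cosmological perturbations}
\label{sec:pert}

\subsection{A completion with two degrees of freedom}

Theorem~1 leaves $\phi$ undetermined on spherical solutions, although the action generally depends on it elsewhere. Such a degeneracy can signal a strongly coupled mode. We remove it with a constraint on the foliation, following the strategy of Refs.~\cite{AGM,Yao}:
\begin{equation}
\tilde I=I+\frac1{8\pi G}\int d^4x\sqrt{-g}\left[\lambda^\mu\gamma_\mu{}^\nu\partial_\nu\cR+\tfrac14U_{\sigma\sigma}(\bar z)\tr\hat P^2\right].
\label{eq:Itilde}
\end{equation}
The multiplier $\lambda^\mu$ makes $\cR$ uniform on each slice. The last term cancels the quartic dispersion that Eq.~\eqref{eq:quad} would otherwise produce.

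\medskip\noindent\textbf{Theorem 2.} \emph{(i) Every solution of $I$ whose slices have constant curvature solves $\tilde I$ with $\lambda^\mu=0$.}

\emph{(ii) Near any FLRW solution with $H\ne0$, $\tilde I$ has two local gravitational degrees of freedom at the nonlinear level.}

\emph{(iii) On flat FLRW with $H\neq0$, the quadratic action for scalar and vector perturbations is that of general relativity in the spatially flat gauge, with $G$ replaced by $G_{\rm eff}=G/h'(H^2)$. Tensor perturbations have the action}
\begin{equation}
I_T=\int dt\,d^3x\,\frac{a^3}{64\pi G_{\rm eff}}\Big[\dot\chi_{ij}^2-\frac{c_T^2}{a^2}(\partial_l\chi_{ij})^2\Big],\qquad
c_T^2=1-\frac{2\dot H}{H^2}\,\frac{AS''(A)}{S'(A)},
\label{eq:cT}
\end{equation}
\emph{where $A=4\pi/H^2$.}

\medskip\noindent\emph{Proof.} (i) On such slices $\hat P=0$ and $\cR$ is uniform. With $\lambda^\mu=0$, each added term contains two vanishing factors, so its first variation vanishes.

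(ii) Take $\phi=t$ and absorb a factor $N$ into $\lambda^i$. The remaining gravitational Lagrangian is $N\sqrt\gamma$ times a function of $K_{ij}=(\partial_t\gamma_{ij}-2D_{(i}N_{j)})/2N$ and $P_{ij}$, where $D_i$ is the spatial connection. By Eqs.~\eqref{eq:quad} and~\eqref{eq:Uid}, its Hessian in $K_{ij}$ on FLRW is $h'$ times that of general relativity. The Legendre map is therefore invertible nearby, and the Hamiltonian has the form
\[
\int d^3x\,\Big(N\cH+N^i\cH_i-\frac{\sqrt\gamma}{8\pi G}\,\lambda^i\partial_i\cR\Big).
\]
The three $\cH_i$ generate spatial diffeomorphisms and are first class. Only $D_i\lambda^i$ enters, so $\partial_i\cR=0$ is one local constraint, and it commutes with itself. The flow generated by $\int N\cH$ changes $\gamma_{ij}$ by $2NK_{ij}$. Hence
\[
\Big\{\cR,\int N\cH\Big\}=2D_iD_j\big[N(K^{ij}-K\gamma^{ij})\big]-2NK^{ij}\cR_{ij}.
\]
On FLRW, $K^{ij}-K\gamma^{ij}=-2H\gamma^{ij}$, so this operator on $N$ is elliptic in a neighborhood. Preserving $\partial_i\cR=0$ is then an elliptic equation for $N$. Preserving $\cH=0$ is the adjoint elliptic equation, with a source, for $D_i\lambda^i$. Apart from global zero modes, the two constraints are second class and generate no others. The count is $(12-2\cdot3-2)/2=2$.

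(iii) At nonzero wave number the constraint sets the scalar curvature perturbation to zero. Spatial diffeomorphisms remove the other scalar and vector parts of $\gamma_{ij}$. Thus $\gamma_{ij}=a^2\delta_{ij}$ and $P=0$. The gravitational Lagrangian is proportional to $a^3N\cL(E/N)$, where $E^i{}_j=NK^i{}_j$ is affine in the shift. This is homogeneous of degree one in $(N,E)$. Its quadratic part about $N=1$ is therefore half the Hessian of $\cL$ in $K$, evaluated on $\delta E^i{}_j-H\delta^i_j\,\delta N$. That Hessian is $h'$ times Einstein's, and the matter action is unchanged.

For tensors, take $\gamma_{ij}=a^2(e^\chi)_{ij}$ with $\chi$ transverse and traceless, of physical wave number $k_{\rm p}\propto1/a$. To the required order, and up to spatial divergences,
\[
\bar z=\left(H,\,-\tfrac1{24}k_{\rm p}^2\chi^2\right),\qquad \hat K=\tfrac12\dot\chi,\qquad \hat P=k_{\rm p}^2\chi .
\]
The terms in $\tr\hat P^2$ cancel between Eqs.~\eqref{eq:quad} and~\eqref{eq:Itilde}, leaving
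\[
\cL^{(2)}=-\tfrac1{16}U_{\xi\xi}\dot\chi^2-\tfrac18U_\sigma k_{\rm p}^2\chi^2-\tfrac14U_{\xi\sigma}k_{\rm p}^2\chi\dot\chi .
\]
Integrate the last term by parts with weight $a^3$. The coefficient of $-\frac18k_{\rm p}^2\chi^2$ becomes
\[
U_\sigma-HU_{\xi\sigma}-\dot HU_{\xi\xi\sigma}=h'+2\dot Hh'',
\]
and the kinetic term is $\frac18h'\dot\chi^2$. Finally, Eq.~\eqref{eq:h} gives $h''/h'=-AS''/(H^2S')$. \hfill$\square$

\medskip
Part (i) covers all FLRW solutions. It also covers the black holes~\eqref{eq:BH} wherever $\psi>0$, through the flat slicing
\begin{equation}
ds^2=-d\phi^2+\big(dr+r\sqrt\psi\,d\phi\big)^2+r^2d\Omega^2,
\label{eq:PG}
\end{equation}
which is regular across the future horizon. In this slicing $\sigma_u=0$, and $\xi_u$ lies between $-\sqrt\psi$ and $-\sqrt\psi\,[1-3h/(4\psi h')]$. The configuration therefore stays in $\mathcal D$ if $\psi_+=\infty$ or if $0\le h\le\frac83\psi h'$.

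When $\psi_+=\infty$, part (i) also covers every dynamical spherical solution locally, wherever $\psi>0$ and $dr\ne0$. There $X<1$, so a smooth unit spacelike $e$ with $e^a\nabla_ar=1$ exists, and its integral curves give flat slices.

The tensor modes are never ghosts, since $S'>0$. They have no gradient instability if $S''\ge0$ and $\dot H\le0$. This includes all Barrow entropies, for which the de Sitter branch of the $f(R)$ reconstruction is unstable~\cite{Anand}. For quadratic $h$, the speed in Eq.~\eqref{eq:cT} agrees with Ref.~\cite{AGM}.

\subsection{The entropy fixes the speed of gravitational waves}

The extension of Eq.~\eqref{eq:coax} to general pairs is not unique. The speed $c_T$ does not depend on this choice.

\medskip\noindent\textbf{Proposition 3.} \emph{Let $\cL_*(K,P)$ be any smooth $O(3)$-invariant Lagrangian on $\mathcal D$ that yields Eq.~\eqref{eq:Eab} on all spherical configurations. Its quadratic tensor action on flat FLRW is Eq.~\eqref{eq:cT}, up to a term of order $k_{\rm p}^4$.}

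\medskip\noindent\emph{Proof.} Let $\Delta\cL=\cL_*-\cL$. Every coaxial pair occurs at a point of some spherical configuration. The lapse equation then says that $\Delta\cL$ is homogeneous of degree one in $K$ on coaxial pairs. Being smooth at $K=0$, it is linear in $K$ there.

The only invariants of degree one or two in the trace-free parts are $\tr(\hat Z^I\hat Z^J)$, and coaxial pairs determine their coefficients. For tensor perturbations $\cR$ is of second order. The only terms that can contribute to the quadratic tensor action are therefore
\[
\Delta\cL=c_0K+c_1K^{ij}\cR_{ij}+c_2K\cR+c_3K\tr\hat P^2 ,
\]
with constant $c_i$. The last term is of order $k_{\rm p}^4$.

Evaluate the shift equation at $K_{ij}=0$ and to first order in the spatial curvature. It requires $D_j(c_1\cR^{ij}+c_2\cR\gamma^{ij})=0$ on spherical slices, so $c_2=-c_1/2$ by the Bianchi identity. Multiplied by $N\sqrt\gamma$, the first three terms are then multiples of $\partial_t\sqrt\gamma$ and $\partial_t(\sqrt\gamma\,\cR)$, up to spatial divergences. They do not contribute. \hfill$\square$

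\medskip
Within this class, long gravitational waves are luminal on all flat FLRW backgrounds only if $S''=0$.

\section{Applications and bounds on the running coupling}
\label{sec:app}

For the MHR~\eqref{eq:MHR}, on any range of radii where $M$ and $dM/dL$ are positive, the theory is specified to all orders in $\beta$ by
\begin{equation}
h'(\psi)=\gamma_0m\left(x\mp\beta x^{3-\alpha}\right)^{m-1}\left[1\mp(3-\alpha)\beta x^{2-\alpha}\right],\qquad x=(\ell_{\rm Pl}^2\psi)^{-1/2}.
\end{equation}

The logarithmic correction ($m=\gamma_0=1$, $\alpha=4$) has $h=\psi+\mu\psi^2$ with $\mu=\pm\beta\ell_{\rm Pl}^2/2$. Its Lagrangian is the polynomial generated by
\[
U=\sigma-\xi^2+\mu\left(\sigma^2-2\sigma\xi^2-\tfrac13\xi^4\right).
\]
Any finite sum of further corrections $A^{-n}$ also gives a polynomial.

An entropy with a minimal area, $4GS'=(1-4\pi l^2/A)^{-2}$, has $h=\psi/(1-l^2\psi)$. Equation~\eqref{eq:BH} is then Hayward's regular black hole~\cite{HaywardBH}. Since $0<h\le\psi h'$, the slicing~\eqref{eq:PG} lies in $\mathcal D$ at every $r>0$, for every positive mass.

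For the power laws, put $\beta=0$ and $m=1+\epsilon$. Then $\epsilon=\Delta$ for Barrow entropy and $\epsilon=2(\delta-1)$ for Tsallis--Cirto entropy, and $h\propto\psi^{1-\epsilon/2}$. The exact equations give two order-of-magnitude estimates of how large $\epsilon$ can be.

First, Eq.~\eqref{eq:BH} gives a Newtonian potential $(f-1)/2\propto-r^{-n}$ with $n=2m/(3-m)\simeq1+3\epsilon/2$. A nearly circular orbit acquires an extra perihelion advance of
\[
\frac{2\pi}{\sqrt{2-n}}-2\pi\simeq\frac{3\pi}2\,\epsilon
\]
per revolution. Mercury's relativistic advance is $5\times10^{-7}$ radians per revolution and is confirmed to better than one part in $10^3$~\cite{Will}. Treating Mercury as a test body in a spherical field, we find $|\epsilon|\lesssim10^{-10}$. This uses only the spherical equations, and assumes that the power law holds at $L=\psi^{-1/2}\sim10^{14}\,$m.

Second, Eq.~\eqref{eq:cT} becomes $c_T^2-1=-\epsilon\dot H/H^2$. Today $-\dot H/H^2\simeq0.45$, and GW170817 requires $-3\times10^{-15}\le c_T-1\le7\times10^{-16}$~\cite{GW}. This gives $|\epsilon|\lesssim10^{-14}$. The estimate treats the line of sight as homogeneous. It also assumes that the power law extends to the Hubble area and that Eq.~\eqref{eq:Itilde} is valid at detector frequencies~\cite{dRM}.

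Both values lie far below the nucleosynthesis limits of $10^{-3}$~\cite{Gohar} and $10^{-4}$~\cite{BBS}. For a Planck-scale logarithmic correction, by contrast, $c_T^2-1\sim\beta\ell_{\rm Pl}^2\dot H$ is negligible today.

\section{Summary and outlook}
\label{sec:summary}

We can now answer the three questions of the Introduction.

\emph{First}, the unified first law and the Cai--Kim relation select the quasilocal mass $r^3h(\psi)/2G$, with $h'=4GS'$. A scalar that tracks the horizon radius in $F(\phi)f(R)$ gravity can realize only the area law exactly.

\emph{Second}, the action~\eqref{eq:L} realizes every smooth increasing entropy up to any chosen area. The Wald entropy, the first law on dynamical horizons, the coupling $1/(4S')$ and the entropic Friedmann equations all follow from it, for arbitrary spherical matter. To our knowledge, it is the first four-dimensional Lagrangian that gives these equations for a general entropy and is smooth around FLRW.

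\emph{Third}, this regularity permits a perturbation theory. The completion~\eqref{eq:Itilde} has only the two tensor polarizations in its gravitational sector near FLRW. The slope of the entropy sets their coupling, and its second derivative sets their speed.

The results have definite limits. The theories have a preferred foliation, and the entropy does not determine the action uniquely away from spherical symmetry. The Wald entropy was computed in the spherical sector, so rotating horizons are not covered. We have not classified the solutions of Eq.~\eqref{eq:Itilde} with $\lambda^\mu\neq0$, nor studied the stability of the black holes under nonspherical perturbations. The bounds of Sec.~\ref{sec:app} are estimates and not fits to data. Theorem~2 supplies the quadratic action that a fit to microwave-background and large-scale-structure data would require.

\end{document}
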